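\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{booktabs,tabularx}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\st}{st}
\newcommand{\F}{\mathbb F}
\newcommand{\ap}{\mathsf a}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=4pt}

\title{Additive bases and aperiodic subsequence sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B75; Secondary 11P70, 20K01}
\keywords{Additive basis, regular sequence, stabilizer, group algebra}

\begin{document}

\begin{abstract}
For a finite abelian group $G$, let $c_0(G)$ be the length from which on all regular sequences over $G$ are additive bases. Gao and Zhang recently determined $c_0(G)$ outside the family $C_p\oplus C_{pn}$, where $p\geq5$ is the least prime dividing $|G|$. We settle this family by studying the maximal length $\ap(G)$ of a sequence of nonzero elements whose set of subsequence sums has trivial stabilizer. Our results are as follows.
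\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item For all $1<n_1\mid n_2$ we have $\ap(C_{n_1}\oplus C_{n_2})\leq n_2+2n_1-4$, with equality if $n_1<n_2$.
\item If $p$ is prime and $n\geq2$ has no prime divisor below $p$, then $c_0(C_p\oplus C_{pn})=pn+2p-3$.
\item In groups of rank two and odd order other than $C_p^2$, we determine the elements missed by a longest regular nonbasis.
\item If $G$ has invariant factors $n_1\mid\cdots\mid n_r$ with $r\geq3$, then $\ap(G)\leq n_r+2n_{r-1}+O_r(n_{r-2})$.
\end{enumerate}
In particular, $c_0(G)$ is now known for every finite abelian group.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a nontrivial additive finite abelian group. By a sequence over $G$ we mean a finite multiset of elements of $G$. We write $|S|$ for the length of a sequence $S$, $\sigma(S)$ for its sum, and $T\mid S$ if $T$ is a subsequence of $S$. Put
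\[
\Sigma(S)=\{\sigma(T):T\mid S,\ |T|\geq1\},\qquad \Sigma_0(S)=\Sigma(S)\cup\{0\}.
\]
If $\Sigma(S)=G$, then $S$ is called an additive basis of $G$. The terms of $S$ in a subgroup $H$ form the subsequence $S_H$, and $S$ is regular if $|S_H|\leq|H|-1$ for all $H<G$. The invariant $c_0(G)$ is the least $t$ for which all regular sequences over $G$ with at least $t$ terms are additive bases. Its study goes back to a question of Olson on $C_p\oplus C_p$, answered by Peng \cite{PengI}.

With $p$ the least prime dividing $|G|$, set
\[
m(G)=
\begin{cases}
|G|,&G\text{ cyclic},\\
2p-1,&G\cong C_p\oplus C_p,\\
pn+2p-3,&G\cong C_p\oplus C_{pn},\ n\geq 2,\\
|G|/p+p-2,&\text{otherwise}.
\end{cases}
\]
The next conjecture is due to Gao, Han, Qian, Qu, and Zhang \cite{GHQQZ}; for the third value see Qu and Han \cite{QuHan}.

\begin{conjecture}\label{conj}
The equality $c_0(G)=m(G)$ holds for all nontrivial finite abelian groups.
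\end{conjecture}

Following work in \cite{PengI,PengII,GHQQZ,GQZ,GLQW,QLWZ}, Gao and Zhang \cite[Corollary~1.6]{GZ} proved Conjecture~\ref{conj} for all groups not of the form $C_p\oplus C_{pn}$ with $n\geq2$. Table~\ref{tab} lists what is known for this last family. In general, the known upper and lower bounds differ by $(p-1)(p-2)$.

\begin{table}[htbp]
\caption{Earlier results for $G=C_p\oplus C_{pn}$, where $n\geq2$ and $p$ is the least prime dividing $|G|$.}\label{tab}
\small
\begin{tabularx}{\textwidth}{@{}p{0.27\textwidth}Xl@{}}
\toprule
Range & Result & Reference\\
\midrule
$p=2$ & $c_0(G)=m(G)$ & \cite{GHQQZ}\\
$n$ a power of $p$ & $c_0(G)=m(G)$ & \cite{QuHan}\\
$p=3$ and $n\geq5$ prime & $c_0(G)=m(G)$ & \cite{QuLi}\\
$p=3$, or $n>p\geq3$ prime & $c_0(G)=m(G)$ & \cite[Theorems~1.3, 1.7]{GZ}\\
$p$ odd, any $n$ & $c_0(G)\leq pn+p^2-p-1$ & \cite[Theorem~3.4]{GZ}, \cite[\S4]{Yang}\\
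\bottomrule
\end{tabularx}
\end{table}

We approach the conjecture through a more general question. For $A\subseteq G$, let $\st(A)=\{g\in G:g+A=A\}$. Call a sequence $S$ \emph{aperiodic} if its terms are nonzero and $\st(\Sigma_0(S))=\{0\}$, and let $\ap(G)$ be the maximal length of an aperiodic sequence over $G$. A counterexample to Conjecture~\ref{conj} would have to be aperiodic \cite[Lemma~2.3]{GHQQZ}, so for noncyclic groups the conjecture asks for a bound of about $|G|/p$ on $\ap(G)$. Our main result gives the true size of $\ap(G)$ in rank two. It is usually far below $|G|/p$, and the least prime divisor plays no role in it.

\begin{theorem}\label{thm:main}
Let $G=C_{n_1}\oplus C_{n_2}$ with $1<n_1\mid n_2$. Then
\[
\ap(G)\leq n_2+2n_1-4,
\]
with equality if $n_1<n_2$. Every aperiodic sequence $S$ over $G$ of length $n_2+2n_1-4$ satisfies $|\Sigma_0(S)|=|G|-1$.
\end{theorem}

The case $n_1=p$ leads to the missing value of $c_0(G)$.

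\begin{theorem}\label{thm:boundary}
If $p$ is prime and $n\geq2$ has no prime divisor below $p$, then
\[
c_0(C_p\oplus C_{pn})=pn+2p-3.
\]
\end{theorem}

\begin{corollary}\label{cor:all}
Conjecture~\ref{conj} is true.
\end{corollary}

Theorem~\ref{thm:main} also applies to the inverse problem. Qu, Li, Wang, and Zhao \cite{QLWZ} described the longest regular nonbases of $C_{n_1}\oplus C_{n_2}$ for $p\geq11$ and $n_1\geq p^2$. Neither restriction is needed below.

\begin{theorem}\label{thm:inverse}
Let $G=C_{n_1}\oplus C_{n_2}$, $1<n_1\mid n_2$, have odd order with least prime divisor $p$, and assume $G\not\cong C_p^2$. Let $S$ be regular with $|S|=c_0(G)-1$ and $\Sigma(S)\neq G$, and define $x\in G$ by $2x=\sigma(S)$.
\begin{enumerate}
\item If $n_1=p$, then $G\setminus\Sigma(S)=\{x\}$.
\item If $n_1>p$, then $G\setminus\Sigma(S)=x+H$ for a subgroup $H$ of index $p$. Moreover, $|S_H|=|H|-1$, and the other $p-2$ terms lie in $\{g,-g\}+H$ for some $g\notin H$.
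\end{enumerate}
\end{theorem}

Our last result shows that the same two leading terms govern every rank.

\begin{theorem}\label{thm:higher}
For each $r\geq3$ there is a constant $\kappa_r$ such that
\[
\ap(C_{n_1}\oplus\cdots\oplus C_{n_r})\leq n_r+2n_{r-1}-4+\kappa_r(n_{r-2}-1)
\]
whenever $1<n_1\mid\cdots\mid n_r$.
\end{theorem}

If $n_{r-1}<n_r$, the left side is at least $n_r+2n_{r-1}-4$ by Theorem~\ref{thm:main}. We do not optimize $\kappa_r$, and we do not determine the exact value of $\ap(C_n\oplus C_n)$.

Our proofs use the inductive method of zero-sum theory (see \cite[Chapter~5]{GHK}), in which short subsequences are replaced by elements of a subgroup $K$. Yang \cite[\S3]{Yang} applied this method to $c_0(G)$ with $G/K\cong C_p^2$. He finds each short subsequence over a single subgroup of order $p$, which requires about $2p^2$ available terms. There are two new steps here. We show that $4p-3$ terms suffice if signs are allowed, and we show that in a minimal counterexample a replacement cannot create a period. The use of group algebras for this problem goes back to Peng \cite{PengI,PengII}, and Theorem~\ref{thm:higher} relies in addition on an expansion argument of Alon and Dubiner \cite{AD}. The results of \cite{GZ} enter only through Corollary~\ref{cor:all}.

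Section~2 collects elementary facts, and Section~3 reduces the upper bounds to the existence of short signed sums. These are constructed for quotients $C_p^2$ in Section~4. The results on groups of rank two and Corollary~\ref{cor:all} follow in Section~5, and Theorem~\ref{thm:higher} in Section~6.

\section{Preliminaries}

All groups are finite and abelian. Sequences are written multiplicatively: $ST^{-1}$ is what remains of $S$ when $T\mid S$ is removed, and $g^{[k]}$ consists of $k$ copies of $g$. Different occurrences of an element count as different terms. We shall use Olson's theorem that $0\in\Sigma(S)$ for every sequence $S$ over $C_{n_1}\oplus C_{n_2}$, $n_1\mid n_2$, with $|S|\geq n_1+n_2-1$; see \cite[Theorem~5.8.3]{GHK}.

\begin{lemma}\label{lem:basic}
Let $S$ be a sequence over a nontrivial group $G$.
\begin{enumerate}
\item If $S$ is aperiodic, it remains so when terms are deleted or replaced by their negatives.
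\item If $S$ is aperiodic and $T\mid S$, then $|\Sigma_0(S)|\geq|\Sigma_0(T)|+|S|-|T|$. In particular, $|\Sigma_0(S)|\geq|S|+1$ and $\ap(G)\leq|G|-2$.
\item If $H=\st(\Sigma_0(S))$, then the image of $SS_H^{-1}$ in $G/H$ is aperiodic.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Sigma_0(S)=\Sigma_0(T)+\Sigma_0(ST^{-1})$, and changing the sign of a term translates $\Sigma_0(S)$. This gives (i). By (i), each term of $ST^{-1}$ enlarges the set of sums when it is adjoined, which gives (ii). The sequence in (iii) has nonzero terms, and its set of sums is $\Sigma_0(S)/H$.
\end{proof}

Given a prime $p$, let $\F$ be an algebraic closure of $\F_p$. The group algebra $\F[G]$ has basis $X^g$, $g\in G$, and $I$ denotes the ideal generated by all $X^g-1$. For $G=C_p^d$ the algebra is $\F[x_1,\ldots,x_d]/(x_1^p,\ldots,x_d^p)$ with $I=(x_1,\ldots,x_d)$, so that $I^{d(p-1)+1}=0$. The following rough bound comes from a standard argument; compare \cite{PengI} and \cite[\S4]{YangLei}.

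\begin{lemma}\label{lem:elem}
For $d\geq1$ we have $\ap(C_p^d)\leq\binom{d+1}{2}(p-1)-1$.
\end{lemma}

\begin{proof}
The case $d=1$ is in Lemma~\ref{lem:basic}. Let $d\geq2$, and suppose that $S$ is aperiodic of length $\binom{d+1}2(p-1)$. By induction, more than $d(p-1)$ terms lie outside each subgroup of index $p$. Choose a maximal $T\mid S$ for which the product $\beta$ of the elements $X^g-1$ over the terms of $T$ is nonzero. Then $|T|\leq d(p-1)$, so the terms of $ST^{-1}$ generate $C_p^d$. Each such term $g$ satisfies $X^g\beta=\beta$. Thus all coefficients of $\beta$ are equal and nonzero, and $\Sigma_0(T)=C_p^d$, a contradiction.
\end{proof}

Fix $r\geq2$ and integers $1=\gamma_1<\gamma_2<\cdots<\gamma_r$. Write a group of rank at most $r$ as $G=C_{n_1}\oplus\cdots\oplus C_{n_r}$ with $1\leq n_1\mid\cdots\mid n_r$, and define
\begin{equation}\label{eq:f}
f(G)=\sum_{j=1}^r\gamma_j(n_{r+1-j}-1).
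\end{equation}
In particular, $f(C_p^d)=(\gamma_1+\cdots+\gamma_d)(p-1)\geq\binom{d+1}2(p-1)$.

\begin{lemma}\label{lem:f}
Let $G$ have rank at most $r$, and let $H\leq G$.
\begin{enumerate}
\item $f(H)+f(G/H)\leq f(G)$.
\item If $G\cong C_p^d$ and $\{0\}<H<G$, then $f(H)+f(G/H)\leq f(G)-(p-1)$.
\item If a prime $q$ divides every $n_i>1$, then $f(G)=qf(qG)+f(G/qG)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq k<r$, put $\mathsf d_k(G)=\sum_{i\leq r-k}(n_i-1)$. Grynkiewicz, Marchan, and Ordaz \cite[Lemma~4.1]{GMO} proved that $\mathsf d_0(H)+\mathsf d_0(G/H)\leq\mathsf d_0(G)$ for all $H\leq G$.

We claim that $\mathsf d_k(G)$ is the minimum of $\mathsf d_0(G/C)$ over the subgroups $C$ of rank at most $k$. The sum of the last $k$ factors of $G$ attains this value. If $C$ is any such subgroup and $G/C$ has factors $m_1\mid\cdots\mid m_r$, then $m_{i+k}(G/C)$ has rank at most $r-i-k$. Hence $m_{i+k}G$ has rank at most $r-i$, which forces $n_i\mid m_{i+k}$. This proves the claim. For a minimizing $C$ we now get
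\[
\mathsf d_k(G)\geq\mathsf d_0\bigl(H/(H\cap C)\bigr)+\mathsf d_0\bigl(G/(H+C)\bigr)\geq\mathsf d_k(H)+\mathsf d_k(G/H).
\]
Since $f=\sum_{k<r}(\gamma_{k+1}-\gamma_k)\mathsf d_k$ with $\gamma_0=0$, part (i) follows. Part (ii) holds because the $\gamma_j$ increase strictly, and (iii) follows from $n-1=q(n/q-1)+(q-1)$.
\end{proof}

\section{A reduction argument}\label{sec:red}

Let $p$ be a prime, let $pG\leq K\leq G$, and let $\pi:G\to V=G/K$ be the quotient map. We regard $V$ as a vector space over $\F_p$. A sequence $B$ over $G$ is a \emph{block} if $|B|\leq p$ and $B=B_1B_2$ with
\[
b=\sigma(B_1)-\sigma(B_2)\in K\setminus\{0\}.
\]
We call $b$ a value of $B$. Note that $\Sigma_0(B)$ contains a translate of $\{0,b\}$.

\begin{lemma}\label{lem:line}
Let $U$ be aperiodic and contain no block. Then $U$ has no term in $K$, and each subgroup of $V$ of order $p$ contains the images of at most $p-1$ terms of $U$.
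\end{lemma}

\begin{proof}
A term in $K$ is itself a block. If $p$ terms have images in a subgroup of order $p$, then by Lemma~\ref{lem:basic}(ii) they have two distinct subsequence sums which are congruent modulo $K$. Cancelling common terms leaves a block.
\end{proof}

The next lemma will be used in Sections~4 and~6 for sequences concentrated over an affine subspace.

\begin{lemma}\label{lem:covers}
Let $p=2h+1$ be odd. Suppose that $U$ contains no block and that its image lies in a coset $v+W$ of a subspace $W\leq V$. Let $TT'\mid U$, and let $Y$ and $Y'$ be sets of $h$-term sums of $T$ and $T'$, respectively, with $\pi(Y)=\pi(Y')=hv+W$.
\begin{enumerate}
\item We have $Y=Y'$, the map $\pi$ is injective on $Y$, and $Y=-u-Y$ for every term $u$ of $U(TT')^{-1}$.
\item If all terms of $U$ lie in one coset of $\st(Y)$, then they lie in an elementary $p$-group of rank at most $\dim W+1$.
\end{enumerate}
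\end{lemma}

\begin{proof}
If $y\in Y$ and $y'\in Y'$ have the same image, then $y-y'\in K$ is a signed sum of $p-1$ terms, so $y=y'$. This gives the first two assertions of (i). Next, $-\pi(u+y)\in-(h+1)v+W=hv+W$. Hence $u+y+y'\in K$ for some $y'\in Y'$, and this sum of $p$ terms must vanish. Thus $-u-Y=Y$.

For (ii), put $P=\st(Y)$. By (i), $\pi$ embeds $P$ in $W$. If all terms lie in $u+P$, then $Y=hu+P$. If some term lies outside $TT'$, we may take it as $u$, and $Y=-u-Y$ gives $pu\in P\cap K=\{0\}$. Then $\langle u\rangle+P$ is the required group. Part (ii) is asserted, and will be used, only when such a term exists, that is, when $TT'\neq U$.
\end{proof}

We now come to the reduction itself, with $f$ as in \eqref{eq:f}.

\begin{theorem}\label{thm:red}
Suppose that, for every prime $p$, every $1\leq d\leq r$, and every pair $K<G$ with $G/K\cong C_p^d$, each aperiodic sequence over $G$ of length $f(C_p^d)+p$ contains a block. Then $\ap(G)\leq f(G)-1$ for every nontrivial group $G$ of rank at most $r$.
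\end{theorem}

\begin{proof}
For a prime $p$ and $pG\leq K\leq G$, give weight $p$ to terms in $K$ and weight $1$ to all other terms, and let $w(S)=|S|+(p-1)|S_K|$ be the total weight. We prove by induction on $|G|$, for all $p$ and $K$ simultaneously, that every aperiodic $S$ over $G\neq\{0\}$ satisfies
\begin{equation}\label{eq:weight}
w(S)\leq pf(K)+f(G/K)-1.
\end{equation}
For $K=G$ this is equivalent to $|S|\leq f(G)-1$. By Lemma~\ref{lem:f}(iii), that case follows from \eqref{eq:weight} for a suitable prime $q$ and the proper subgroup $qG$. The case $K=\{0\}$ follows from Lemma~\ref{lem:elem}. We may therefore assume $\{0\}<K<G$.

Put $V=G/K$ and $N=pf(K)+f(V)$. Suppose that there is an aperiodic $S$ with $w(S)\geq N$, and choose one with the fewest terms outside $K$. By induction $|S_K|\leq f(K)-1$, so at least $f(V)+p$ terms lie outside $K$. These contain a block $B$, with value $b$ say. Let
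\[
S'=(SB^{-1})\cdot b,\qquad H=\st(\Sigma_0(S')).
\]
Then $w(S')\geq w(S)\geq N$, and $S'$ has fewer terms outside $K$ than $S$. Hence $H\neq\{0\}$. Since a translate of $\Sigma_0(S')$ is contained in $\Sigma_0(S)\neq G$, we also have $H\neq G$.

Put $L=H\cap K$ and $W=(H+K)/K$, and let $R$ consist of the terms of $S'$ outside $H$. Apply the induction hypothesis to $S_H$ and the pair $L\leq H$. Apply it also to the image of $R$ and the pair $(K+H)/H\leq G/H$; this image is aperiodic by Lemma~\ref{lem:basic}(iii), and weights do not decrease on passing to $G/H$. We obtain
\begin{equation}\label{eq:two}
w(S_H)\leq pf(L)+f(W)-1,\qquad w(R)\leq pf(K/L)+f(V/W)-1.
\end{equation}
By Lemma~\ref{lem:f}(i), the right sides add up to at most $N-2$. In every case we gain a further $p-1$.
\begin{enumerate}
\item If $\{0\}<W<V$, the gain comes from Lemma~\ref{lem:f}(ii).
\item If $W=\{0\}$, then $H=L$ and $w(S_H)=p|S_H|\leq p(f(L)-1)$.
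\item If $W=V$, then $G/H\cong K/L$ and $w(R)\leq p|R|\leq p(f(K/L)-1)$.
\end{enumerate}
Since $S'_H\mid S_H\cdot b$, it follows that
\[
w(S')\leq w(S_H)+p+w(R)\leq N-2-(p-1)+p=N-1,
\]
a contradiction.
\end{proof}

\section{Groups with a quotient \texorpdfstring{$C_p^2$}{Cp x Cp}}

We keep the notation of Section~\ref{sec:red} and assume that $V\cong C_p^2$. The rank of $G$ is arbitrary. The aim of this section is the following result.

\begin{theorem}\label{thm:block}
Every aperiodic sequence over $G$ of length $4p-3$ contains a block.
\end{theorem}

By Lemma~\ref{lem:line}, an aperiodic sequence without a block has at most $p^2-1$ terms. This settles $p\leq3$, so from now on $p=2h+1\geq5$. Terms are called \emph{collinear} if their images lie on one affine line of $V$. The \emph{direction} of a term $g\notin K$ is the subgroup $\langle\pi(g)\rangle$.

We shall twice use the following observation. If $k(p-1)$ objects are divided into classes of size at most $p-1$, then they can be split into $p-1$ sets of size $k$, each meeting every class at most once. It suffices to list the objects class by class and deal them out cyclically.

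\begin{lemma}\label{lem:collinear}
An aperiodic sequence $U$ of $3p-2$ collinear terms contains a block.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:line}, no image occurs more than $p-1$ times. Set aside a term $u$, and split the rest into triples $T_1,\ldots,T_{2h}$, each having three distinct images. By the Cauchy--Davenport theorem, each of the sumsets
\[
Y=T_1+\cdots+T_h,\qquad Y'=T_{h+1}+\cdots+T_{2h}
\]
projects onto a full line. Lemma~\ref{lem:covers}(i) gives $Y=Y'=-u-Y$ and $|Y|=p$.

Each $T_i$ has a term $u_i$ which can be exchanged with $u$ so that the three images stay distinct. The exchange leaves one of $Y,Y'$ unchanged, so $Y=-u_i-Y$ as well. Hence $u_i-u\in P=\st(Y)$. Some triple avoids the image of $u$, and therefore $P\neq\{0\}$. As $|Y|$ is prime, $Y$ is a coset of $P$. Each $T_i$ has a translate inside $Y$, so $T_i\subseteq u_i+P=u+P$. Lemmas~\ref{lem:covers}(ii) and~\ref{lem:elem} now give $|U|\leq3p-4$, a contradiction.
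\end{proof}

A quadruple of terms is \emph{good} if it has four distinct directions and is not collinear.

\begin{lemma}\label{lem:quad}
An aperiodic sequence of length $4p-4$ without a block is a product of $p-1$ good quadruples.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:line}, the sequence splits into $p-1$ quadruples with four distinct directions each. Choose such a splitting with as few collinear quadruples as possible, and suppose that the image of a quadruple $D$ lies on a line $\Lambda$. Since $4+3(p-2)=3p-2$, Lemma~\ref{lem:collinear} shows that another quadruple $D'$ has two terms $g_1,g_2$ with images off $\Lambda$.

Either $g_i$ can be exchanged with a term of $D$ so that both quadruples keep four distinct directions. Indeed, take the term of $D$ with the direction of $g_i$ if there is one, and otherwise a term of $D$ whose direction does not occur in $D'$. After the exchange $D$ is no longer collinear. By minimality, $D'$ is not collinear but becomes so after either exchange. Thus the triples $D'g_1^{-1}$ and $D'g_2^{-1}$ are both collinear. They share two terms with distinct images, so $D'$ is collinear, a contradiction.
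\end{proof}

Choose a basis $e_1,e_2$ of $V$, and put $x=X^{e_1}-1$ and $y=X^{e_2}-1$. For $g\in G$, write $\pi(g)=a_ge_1+b_ge_2$ and $\ell_g=a_gx+b_gy$. For a polynomial $\phi$ in two variables over $\F$, let $\phi(g)=\phi(a_g,b_g)$. Let $d<p$, and suppose that coefficients $c_g\in\F$ satisfy $\sum_gc_g\phi(g)=0$ whenever $\deg\phi<d$. Expanding $(1+x)^{a_g}(1+y)^{b_g}$ gives
\begin{equation}\label{eq:lead}
\sum_gc_gX^{\pi(g)}\equiv\frac1{d!}\sum_gc_g\ell_g^d\pmod{I^{d+1}}.
\end{equation}
We also recall that a nonzero binary form of degree $d$ vanishes in at most $d$ directions. In particular, for three terms $g$ with distinct directions the squares $\ell_g^2$ form a basis of the quadratic forms in $x,y$.

\begin{lemma}\label{lem:pencil}
Let $\chi:G\to\F^\times$ be a homomorphism, and let $g_1g_2g_3g_4$ be a good quadruple such that $\chi(g_i)=\chi(g_j)^{-1}$ holds only if $\chi(g_i)=\chi(g_j)$. Put $A=\{0,\pm g_1,\ldots,\pm g_4\}$, and let $E$ be the space of all $c\in\F^A$ with
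\[
\sum_{g\in A}c_g\phi(g)=\sum_{g\in A}c_g\chi(g)\phi(g)=0\qquad\text{whenever }\deg\phi\leq1.
\]
Then the forms $\sum_{g\in A}c_g\ell_g^2$ with $c\in E$ make up a space of dimension at least two.
\end{lemma}

\begin{proof}
Otherwise there is a two-dimensional space of quadratic forms $Q$ such that $\sum c_gQ(g)=0$ for all $c\in E$. By duality, each such $Q$ satisfies
\[
Q(g)+L'(g)+t'=\chi(g)\bigl(L(g)+t\bigr)\qquad(g\in A)
\]
with linear forms $L,L'$ and constants $t,t'$. Taking $g=0$ gives $t'=t$. Put $\chi_j=\chi(g_j)$, $R=L'+L$, and $M=L'-L$. Multiply the equation at $-g_j$ by $\chi_j$, and add it to and subtract it from the equation at $g_j$. This yields
\begin{equation}\label{eq:prop}
(\chi_j+1)Q(g_j)=(\chi_j-1)R(g_j),\qquad
(\chi_j+1)M(g_j)=(\chi_j-1)\bigl(Q(g_j)+2t\bigr).
\end{equation}
These equations are linear in $(Q,R,M,t)$. So they have two solutions $(Q_i,R_i,M_i,t_i)$, $i=1,2$, with $Q_1,Q_2$ linearly independent and $t_1=0$.

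By \eqref{eq:prop}, the values at $g_j$ of the four vectors $(Q_i,R_i)$ and $(M_i,Q_i+2t_i)$ are multiples of the nonzero vector $(\chi_j-1,\chi_j+1)$. Hence
\[
Q_1^2=R_1M_1\quad\text{and}\quad Q_1R_2=Q_2R_1\qquad\text{at }g_1,\ldots,g_4.
\]
As there are four directions, the first relation shows that $R_1\neq0$, and the second, being cubic, holds identically. Since $Q_1,Q_2$ are independent, so are $R_1,R_2$. Therefore $Q_i=\mu R_i$ for a linear form $\mu\neq0$. At each $g_j$ one of $R_1,R_2$ is nonzero, and we conclude that $\chi_j\neq-1$ and
\[
\mu(g_j)=\frac{\chi_j-1}{\chi_j+1},\qquad
(M_i-2t_i\mu)(g_j)=\mu(g_j)^2R_i(g_j)\quad(i=1,2).
\]

Define a linear map $\tau$ of $\F^2$ by $R_i\circ\tau=M_i-2t_i\mu$ for $i=1,2$. Then $\pi(g_j)$ is an eigenvector of $\tau$ with eigenvalue $\mu(g_j)^2$. Having four eigendirections, $\tau$ is scalar. Thus $\mu(g_j)=\pm\theta$ for a fixed $\theta$, which is nonzero because $\mu\neq0$. If $\mu(g_i)=-\mu(g_j)$, then $\chi_i=\chi_j^{-1}\neq\chi_j$, against the hypothesis. So $\mu$ is constant on the quadruple, which is therefore collinear, a contradiction.
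\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Suppose that $U$ is aperiodic of length $4p-3$ and has no block. Both properties survive sign changes of terms. By Lemma~\ref{lem:line}, the image of $U$ spans $V$, so we may assume that the terms of $U$ generate $G$. By Lemma~\ref{lem:elem}, $K\neq\{0\}$.

In each case below we first fix the signs and a term $u$, and then write $Uu^{-1}=D_1\cdots D_{p-1}$ as in Lemma~\ref{lem:quad}. Let $A_i$ consist of $0$, the terms of $D_i$, and their negatives. The absence of blocks implies
\begin{equation}\label{eq:noblock}
(\{0,u\}+A_1+\cdots+A_{p-1})\cap K=\{0\}.
\end{equation}

\smallskip
\emph{Case 1: $G$ is not a $p$-group.}
Choose a nontrivial homomorphism $\chi:G\to\F^\times$. Fix one representative of each set $\{\zeta,\zeta^{-1}\}\subseteq\F^\times$, and change signs so that $\chi$ sends every term to a representative. Choose $u$ with $\chi(u)\neq1$. Define algebra homomorphisms $\rho_0,\rho_1:\F[G]\to\F[V]$ by
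\[
\rho_0(X^g)=X^{\pi(g)},\qquad\rho_1(X^g)=\chi(g)X^{\pi(g)}.
\]
By Lemma~\ref{lem:pencil} and \eqref{eq:lead}, for each $i$ there is a space $\mathcal Q_i$ of quadratic forms in $x,y$, of dimension at least two, with the following property. For every $Q_i\in\mathcal Q_i$, some $\alpha_i\in\F[G]$ supported on $A_i$ satisfies
\[
\rho_0(\alpha_i)\equiv Q_i\pmod{I^3},\qquad\rho_1(\alpha_i)\in I^2.
\]

Each $\mathcal Q_i$ contains two nonzero forms exactly divisible by different powers of $y$. Hence at least $h+1$ exact powers of $y$ occur among the products in $\mathcal Q_1\cdots\mathcal Q_h$, and these products span a space of dimension at least $h+1$. The same holds for $\mathcal Q_{h+1}\cdots\mathcal Q_{2h}$. Both spaces lie in the $p$-dimensional space of forms of degree $p-1$, on which the coefficient of $x^{p-1}y^{p-1}$ in a product is a nondegenerate pairing. Since $2(h+1)>p$, the two spaces are not orthogonal. So we can choose the $Q_i$ such that $x^{p-1}y^{p-1}$ occurs in $Q_1\cdots Q_{p-1}$.

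Put $\alpha=(X^u-\chi(u))\alpha_1\cdots\alpha_{p-1}$. The first factor is sent into $I$ by $\rho_1$, and into $1-\chi(u)+I$ by $\rho_0$. As $I^{2p-1}=0$, we get
\[
\rho_1(\alpha)=0,\qquad\rho_0(\alpha)=c\,x^{p-1}y^{p-1}=c\sum_{v\in V}X^v\quad\text{with }c\neq0.
\]
But by \eqref{eq:noblock}, $X^0$ has the same coefficient in $\rho_0(\alpha)$ and $\rho_1(\alpha)$. This is a contradiction.

\smallskip
If $G$ is a $p$-group, choose a subgroup $K_0$ of index $p$ in $K$. Then $\overline G=G/K_0$ is isomorphic to $C_{p^2}\oplus C_p$ or $C_p^3$. We work in $\F[\overline G]$ and identify terms with their images in $\overline G$. Let $e$ generate $K/K_0$, let $e_1,e_2\in\overline G$ lift a basis of $V$, and put $x=X^{e_1}-1$, $y=X^{e_2}-1$, and $z=X^e-1$. Define a linear functional $\lambda$ by $\lambda(X^{ke})=k$, and $\lambda(X^g)=0$ for $g\notin\langle e\rangle$. For $0\leq i,j,k<p$, expansion gives
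\begin{equation}\label{eq:lambda}
\lambda(x^iy^jz^k)=\begin{cases}(-1)^{i+j},&k=1,\\0,&k\neq1.\end{cases}
\end{equation}
Since there is no block, $\lambda$ vanishes on every element supported on signed sums of at most $p$ terms of $U$.

\smallskip
\emph{Case 2: $\overline G\cong C_{p^2}\oplus C_p$.}
Take $e_1,e_2$ to be a basis with orders $p^2,p$, and $e=pe_1$. Then $z=x^p$ and $\F[\overline G]=\F[x,y]/(x^{p^2},y^p)$. By \eqref{eq:lambda},
\[
\lambda(I^{3p-1})=0,\qquad\lambda(x^{2p-1}y^{p-1})=1.
\]
Formula \eqref{eq:lead} remains valid in this algebra with $X^g$ in place of $X^{\pi(g)}$, because $\binom ai$ modulo $p$ depends only on $a$ modulo $p$ when $i<p$. Change signs so that $a_g\in\{0,1,\ldots,h\}$ for all terms, and choose $u$ with $a_u\neq0$.

For $D_i=g_1g_2g_3g_4$ we use an element
\[
\alpha_i=\sum_{j=1}^4c_j(X^{g_j}+X^{-g_j}-2)\equiv\sum_{j=1}^4c_j\ell_{g_j}^2\pmod{I^3}.
\]
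For $i\leq h$, let $(c_j)$ be a nontrivial linear relation among the four squares $\ell_{g_j}^2$. It is unique up to a scalar, and all $c_j$ are nonzero. By \eqref{eq:lead}, $\alpha_i\equiv\Phi_i\pmod{I^5}$, where $\Phi_i=\frac1{12}\sum_jc_j\ell_{g_j}^4$. If $y^3$ divided $\Phi_i$, then
\[
\sum_jc_ja_{g_j}^2\ell_{g_j}^2=\frac{\partial^2\Phi_i}{\partial x^2}=0.
\]
By uniqueness of the relation, all $a_{g_j}^2$ would be equal. Our choice of signs would then make all $a_{g_j}$ equal, and $D_i$ would be collinear. Hence $y^3\nmid\Phi_i$.

The form $\ell_u\Phi_1\cdots\Phi_h$ of degree $2p-1$ is therefore exactly divisible by $y^s$ for some $s\leq p-1$. For $i>h$, choose the coefficients so that $\alpha_i$ is congruent modulo $I^3$ to one of $x^2,xy,y^2$, the product of these $h$ monomials being $x^sy^{p-1-s}$. As $y^p=0$,
\[
(X^u-1)\alpha_1\cdots\alpha_{p-1}\equiv c\,x^{2p-1}y^{p-1}\pmod{I^{3p-1}}\quad\text{with }c\neq0.
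\]
So $\lambda$ does not vanish on this product, contrary to \eqref{eq:noblock}.

\smallskip
\emph{Case 3: $\overline G\cong C_p^3$.}
Here $\lambda(I^{2p})=0$ by \eqref{eq:lambda}, and the signs and $u$ are arbitrary. For a sequence $T=g_1\cdots g_{p-1}$ with $g_i\mid D_i$, let $c(T)$ be the coefficient of $x^{p-1}y^{p-1}$ in $\prod_i\ell_{g_i}^2$, and put
\[
\beta_T=\prod_i(X^{g_i}+X^{-g_i}-2)\in I^{2p-2}.
\]
For any three terms $g$ of $D_i$, the span of the squares $\ell_g^2$ contains $xy$. By multilinearity we can choose $T$ with $c(T)\neq0$, and then $T'$ disjoint from $T$ with $c(T')\neq0$.

Since $g\mapsto X^g-1$ is additive modulo $I^2$, the map $g\mapsto\lambda((X^g-1)\beta_T)$ is a homomorphism $\overline G\to\F_p$. Its value at $e$ is $c(T)\neq0$, so its kernel has order $p^2$. This kernel contains all terms of $UT^{-1}$, because there is no block. The same holds for $T'$. The two terms of $D_1$ used in neither $T$ nor $T'$ are independent, so they generate both kernels. Thus all terms of $U$ lie in one proper subgroup of $\overline G$, although they generate $G$. This contradiction completes the proof.
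\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:boundary}, and~\ref{thm:inverse}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r=2$ and $\gamma_2=2$, so that $f(G)=n_2+2n_1-3$. Then $f(C_p)+p=2p-1$ and $f(C_p^2)+p=4p-3$. By Lemma~\ref{lem:line} and Theorem~\ref{thm:block}, the hypothesis of Theorem~\ref{thm:red} holds, and the upper bound follows.

Let $n_1<n_2$, let $e_1,e_2$ be a basis of $G$ with orders $n_1,n_2$, and consider
\[
S=e_2^{[n_2-2]}\cdot(e_1+e_2)^{[2n_1-2]}.
\]
(For $n_1=p$ this gives the known lower bound for $c_0$; see \cite{GHQQZ,GQZ}.) The copies of $e_2$ represent all of $\langle e_2\rangle$ but one element. For $0\leq i\leq n_1-2$, using $i$ or $i+n_1$ copies of $e_1+e_2$ gives two translates of this set which differ by $n_1e_2\neq0$. Together they fill $ie_1+\langle e_2\rangle$. For $i=n_1-1$ there is only one translate. Hence $|\Sigma_0(S)|=|G|-1$, and $S$ is aperiodic of length $n_2+2n_1-4$.

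Finally, let $S$ be aperiodic of length $f(G)-1$, and suppose that $\Sigma_0(S)$ misses two elements $g\neq g'$. As in \cite[\S3]{YangLei}, where the device is credited to Matom\"aki, we adjoin their difference. The sequence $S'=S\cdot(g-g')$ still misses $g$, so $H=\st(\Sigma_0(S'))$ is proper. It is nontrivial because $|S'|>\ap(G)$. Lemmas~\ref{lem:basic} and~\ref{lem:f} give
\[
f(G)=|S'|\leq\ap(H)+1+\ap(G/H)\leq f(H)+f(G/H)-1<f(G),
\]
which is absurd.
\end{proof}

Now let $p$ be the least prime dividing $|G|$, let $S$ be regular with $\Sigma_0(S)\neq G$, and put $H=\st(\Sigma_0(S))$. A regular sequence has no zero term. So either $S$ is aperiodic, or $p\leq|H|\leq|G|/p$ and, by Lemma~\ref{lem:basic},
\begin{equation}\label{eq:periodic}
|S|\leq|H|-1+\ap(G/H)\leq|H|+|G/H|-3\leq|G|/p+p-3.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Let $G=C_p\oplus C_{pn}$. By Theorem~\ref{thm:main}, $\ap(G)=pn+2p-4$. An aperiodic sequence is regular by Lemma~\ref{lem:basic} and is not an additive basis, so $c_0(G)\geq pn+2p-3$.

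Conversely, let $S$ be regular with $|S|\geq pn+2p-3$. Then $S$ is not aperiodic and does not satisfy \eqref{eq:periodic}. Hence $\Sigma_0(S)=G$. Since $|S|\geq pn+p-1$, Olson's theorem gives $0\in\Sigma(S)$, and thus $\Sigma(S)=G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
By \cite[Corollary~1.6]{GZ}, $c_0(G)=m(G)$ unless $G\cong C_p\oplus C_{pn}$ with $n\geq2$ and $p$ the least prime dividing $|G|$. These are the groups of Theorem~\ref{thm:boundary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Passing to complementary subsequences shows that $\Sigma_0(S)$ is invariant under $g\mapsto2x-g$. As $|G|$ is odd, a coset invariant under this map contains $x$.

If $n_1=p$, then $|S|=n_2+2p-4\geq n_1+n_2-1$, so $\Sigma(S)=\Sigma_0(S)$. Since \eqref{eq:periodic} fails, $S$ is aperiodic. By Theorem~\ref{thm:main} exactly one element is missed, and it must be $x$.

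Let $n_1>p$. If $n_1=n_2$, then $n_1\geq3p$. Otherwise $n_2\geq pn_1$ and $n_1\geq p+2$. In both cases $n_2(n_1-p)\geq2pn_1$, and hence
\[
|S|=|G|/p+p-3\geq n_2+2n_1.
\]
So $\Sigma(S)=\Sigma_0(S)$, the sequence $S$ is not aperiodic, and equality holds throughout \eqref{eq:periodic}. Therefore
\[
|S_H|=|H|-1,\qquad\ap(G/H)=|G/H|-2,\qquad|H|\in\{p,|G|/p\}.
\]
For $3\leq m_1\mid m_2$ we have $m_2+2m_1-4<m_1m_2-2$, so $G/H$ is cyclic by Theorem~\ref{thm:main}. Thus $|H|\geq n_1>p$, and $H$ has index $p$.

The $p-2$ terms outside $H$ map to an aperiodic sequence over $C_p$, which has exactly $p-1$ sums by Lemma~\ref{lem:basic}(ii). So one coset is missed, namely $x+H$. Two images that are neither equal nor opposite would have four sums, and Lemma~\ref{lem:basic}(ii) would then give $p$ sums in all. This proves the last assertion.
\end{proof}

\section{Groups of rank at least three}

It remains to find blocks among $O_d(p)$ terms when $G/K\cong C_p^d$. The next lemma is a version of the expansion argument of Alon and Dubiner \cite{AD}; we prove it in the form needed here. For $j\geq1$, put
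\[
N_j=48(144j^2)^j,\qquad M_j=32N_j.
\]

\begin{lemma}\label{lem:AD}
Let $p=2h+1>M_j$ be prime. Let $U$ be a sequence over $\F_p^j$ with $|U|\geq6p$ such that no affine hyperplane contains more than $|U|/M_j$ terms. Then $U$ has three disjoint subsequences of length $p-1$, in each of which the $h$-term sums cover $\F_p^j$.
\end{lemma}

\begin{proof}
We shall use fewer than $3p$ terms. Hence at every stage an affine hyperplane contains a proportion at most $2/M_j$ of the unused terms.

Let $Y\subseteq\F_p^j$ with $0<|Y|\leq p^j/2$. The function $\Delta(v)=|(Y+v)\setminus Y|$ is subadditive, and $|Y+\{g,g'\}|=|Y|+\Delta(g-g')$. Let $\delta$ be the largest value of $\Delta(g-g')$ for unused terms $g,g'$, and put $s=|Y|^{1/j}$. We claim that
\begin{equation}\label{eq:growth}
\delta\geq\frac{|Y|}{6js}\qquad\text{and}\qquad\delta\geq\frac{N_j|Y|}{4p}.
\end{equation}

Choose a basis $v_1,\ldots,v_j$ among the differences of unused terms, and let $k=\lceil2^{1/j}s\rceil\leq\min\{p,3s\}$. There are $k^j\geq2|Y|$ vectors $\sum t_iv_i$ with $0\leq t_i<k$. Since $\sum_v|Y\cap(Y+v)|=|Y|^2$, one of them has $\Delta\geq|Y|/2$. Thus $jk\delta\geq|Y|/2$, which gives the first inequality.

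For the second, let $k=\lceil p/N_j\rceil$ and $v=t(g-g')$, where $t\in\{0,\ldots,k-1\}$ and the unused terms $g,g'$ are chosen uniformly and independently. Let $\xi$ be a nonzero linear form, and let $m$ be the residue of $\xi(g-g')$ of least absolute value. The probability that $|m|<2N_j$ is at most $4N_j\cdot2/M_j=1/4$. For $|m|\geq2N_j$,
\[
\Bigl|\frac1k\sum_{t=0}^{k-1}e^{2\pi itm/p}\Bigr|\leq\frac{p}{2k|m|}\leq\frac14.
\]
So every nontrivial Fourier coefficient of the distribution of $v$ has modulus at most $1/2$. By Parseval's identity, the mean of $|Y\cap(Y+v)|$ is at most
\[
\frac{|Y|^2}{p^j}+\frac12\Bigl(|Y|-\frac{|Y|^2}{p^j}\Bigr)\leq\frac34|Y|.
\]
Hence $(k-1)\delta\geq|Y|/4$, and \eqref{eq:growth} follows.

Start with $Y=\{0\}$. As long as $|Y|\leq p^j/2$, replace $Y$ by $Y+\{g,g'\}$ for an unused pair attaining $\delta$. By the first inequality in \eqref{eq:growth}, each step increases $s$ by at least $1/(12j^2)$. So $\lceil p/12\rceil$ steps give $|Y|\geq(p/(144j^2))^j$. By the second, $\lceil p/12\rceil$ further steps would multiply $|Y|$ by at least $1+N_j/48>(144j^2)^j$. The process therefore stops within $2\lceil p/12\rceil$ steps.

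Two runs of the process produce two sets of size greater than $p^j/2$, whose sum is $\F_p^j$. They use at most $4\lceil p/12\rceil\leq h$ pairs, and we add arbitrary unused pairs until there are exactly $h$. Doing this three times proves the lemma.
\end{proof}

Put $L_0=1$ and $L_j=M_jL_{j-1}$. We return to the notation of Section~\ref{sec:red}, with $p$ an arbitrary prime.

\begin{lemma}\label{lem:higher}
Let $U$ be aperiodic with $|U|\geq L_jp$, and suppose that its image lies in an affine subspace $v+W$ of $V$ of dimension $j$. Then $U$ contains a block.
\end{lemma}

\begin{proof}
The case $j=0$ follows from Lemma~\ref{lem:line}. Let $j\geq1$, and suppose that there is no block. By induction, each hyperplane of $v+W$ contains the images of fewer than $L_{j-1}p\leq|U|/M_j$ terms. Since $p$ parallel hyperplanes cover $v+W$, we have $p>M_j$.

Lemma~\ref{lem:AD}, applied after translation by $-v$, gives disjoint $T_1,T_2,T_3\mid U$ whose sets of $h$-term sums project onto $hv+W$. By Lemma~\ref{lem:covers}(i), these three sets are one and the same set $Y$. Each term $u$ of $U$ lies outside two of the $T_i$, so $Y=-u-Y$. All terms are therefore congruent modulo $\st(Y)$. Lemmas~\ref{lem:covers}(ii) and~\ref{lem:elem} give $|U|<\binom{j+2}2p\leq L_jp$, a contradiction.
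\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Take $\gamma_1=1$, $\gamma_2=2$, and $\gamma_d=2L_d$ for $3\leq d\leq r$. The hypothesis of Theorem~\ref{thm:red} holds for $d=1$ by Lemma~\ref{lem:line} and for $d=2$ by Theorem~\ref{thm:block}. For $d\geq3$ it holds by Lemma~\ref{lem:higher}, since $f(C_p^d)\geq2L_d(p-1)\geq L_dp$. Hence, for $G=C_{n_1}\oplus\cdots\oplus C_{n_r}$,
\[
\ap(G)\leq f(G)-1\leq n_r+2n_{r-1}-4+(\gamma_3+\cdots+\gamma_r)(n_{r-2}-1).\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{Statement of AI.} This paper was written by an AI system. No proof depends on a computer calculation.

\end{document}
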